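# Circuits and Backdoors Revisited: Short Proofs for the Five Shades of the SETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis showed that many weakenings of the Strong Exponential Time Hypothesis (SETH), defined through circuits, backdoors, width modulators and weighted satisfiability, form a hierarchy of five equivalence classes. We give a short proof of the whole classification, including its extension to MaxSAT. We view each instance as a description of a Boolean function of its modulator, and we translate between descriptions. The longest gadget constructions are then replaced by a configuration graph, formula balancing is no longer needed, and MaxSAT is handled by carry-free arithmetic in base three. As an application, we obtain short proofs of Lampis's characterizations of Independent Set on graphs close to cographs, block graphs and weighted interval graphs.

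## 1 Introduction

We start with an example. Suppose that fixing $m$ variables $x$ of a CNF formula $\phi$ always leaves a 2-CNF. Given $x$, we can test what remains in nondeterministic logarithmic space. This may seem useless to a reduction, which has no time to try all $2^m$ values of $x$.

Consider, however, the configuration graph of the test on input $(\phi,x)$. Its vertices do not depend on $x$, and each arc depends on at most one bit of $x$. If we label the arcs with literals, one graph of polynomial size records all $2^m$ tests. A walk in this graph is described by a formula of logarithmic pathwidth. So we have turned a 2-SAT backdoor into a modulator to logarithmic pathwidth without designing any gadget.

### 1.1 Background and Motivation

This reduction is one of the main steps in a classification due to Lampis [15]. He considers problems solved by guessing $m$ bits and checking them, and asks when beating $2^m$ for one problem beats it for another. He explains the resulting classes by an informal analogy with $\mathrm{NC}^1$, NL and P, and proves the equivalences by explicit constructions. Our aim is to make the analogy itself the proof.

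### 1.2 Summary of Results

We reprove the main result of [15]. Each hypothesis is defined, through its negation, in the theorem listed beside it.

**Theorem 1.** *The hypotheses within each row are equivalent, and they imply those of the next row.*

| Hypotheses | Proof |
|---|---|
| SETH, tdM-SETH, $(\sigma,\delta)$H-SETH | Theorem 3 |
| MaxSat-SETH, $(\sigma,\delta)$H-MaxSat-SETH | Theorem 4 |
| LD-C-SETH, pwM-SETH, twM-SETH, W[SAT]-SETH, logtdM-SETH and its MaxSAT version | Theorem 5 |
| 2SatB-SETH, logpwM-SETH | Theorem 10 |
| Circuit-SETH, HornB-SETH, both versions of W[P]-SETH | Theorem 13 |

Theorem 14 recovers the showcase equivalences of [15] for Independent Set. We do not revisit the other applications of that paper.

### 1.3 Overview of Techniques

The savings come from four places.

1. **Compiling the verifier.** The argument of our example (Lemma 11) replaces three constructions of [15]: the nested gadgets for complementing reachability, and the reductions from 2-SAT and from logarithmic pathwidth to annotated graphs. Its polynomial-time analogue replaces the gate-by-gate simulation of the Horn algorithm.

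2. **One elimination identity.** The same identity treats constant tree-depth, logarithmic tree-depth and MaxSAT. Regrouping its terms gives logarithmic depth directly, so we need no formula balancing theorem. Weighted satisfiability then leaves the main cycle of reductions, and one lemma treats it for both formulas and circuits.

3. **Signed digits.** For MaxSAT, [15] compresses a $(\max,+)$ circuit and invokes circuits for iterated addition. We leave the circuit uncompressed and spend one constant-size cell per gate and digit. This also avoids a step of [15] that we could not verify (see Section 4.4).

4. **Arcs as intervals.** Replace each arc $(u,v)$ of a topologically numbered DAG by the interval $(u,v)$, weighted by its length. Paths become tilings. This replaces the bundle construction of [15] for interval graphs.

### 1.4 Previous Work

The equivalences are all due to Lampis [15], and hubs were introduced in [10]. From [15] we keep elimination along a tree-depth decomposition, the replacement of hub components by clauses, the encodings of Lemmas 8 and 12, and the basic gadgets for cographs and block graphs. The closest later work we know is by Lampis and Vasilakis [16]. It treats subexponential analogues, allows time exponential in circuit depth as we do, and uses formula balancing and Barrington's theorem [5]. Versions of the SETH for shallow circuits and branching programs appear in [1].

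Our other tools are classical. Lemma 7 uses Ben-Or and Cleve's form [6] of Barrington's construction. Lemma 11 combines inductive counting [12, 17] with the standard passage from machines to branching programs. The regrouping in Lemma 6 is the argument behind Kraft's inequality (see [11]), and Lemma 8 is the $k\log n$ trick of [2]. Lemma 9 uses Avizienis's signed digits [4], scheduled as in on-line arithmetic [18]. Lemma 16 uses Berkowitz's pseudo-complements [7]. We prove all these lemmas in full.

### 1.5 Discussion and Directions for Further Work

Refutations of the ETH, and hence of the SETH, were announced in 2026 (see [16]). They would make every statement of Theorem 3 true. Nothing below depends on them.

Our proof retains the ideas of Barrington and of Immerman and Szelepcsényi. This is inherent in polynomial-time reductions that preserve the described function: such reductions yield bounded-width branching programs for $\mathrm{NC}^1$, and they complement nondeterministic branching programs. Could reductions that preserve only satisfiability do without these ideas?

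### 1.6 Paper Organization

Sections 3 to 6 treat the classes from bottom to top, and Section 7 treats Independent Set. The implications between classes are in Appendix A.

## 2 Preliminaries

Each instance has $m$ *designated* variables $x=(x_1,\dots,x_m)$, and we call its other variables $y$. The length $|I|$ of an instance is at least $m$. Clauses may be repeated. Circuits and formulas use $\land,\lor,\neg$ and have fan-in two. Their negations can be pushed to the inputs by at most doubling the size. Logarithms are binary.

The primal graph of a CNF $\phi$ joins variables that share a clause. We write $\phi-x$ for this graph with the vertices $x$ deleted. The set $x$ is a *$(\sigma,\delta)$-hub* if each component of $\phi-x$ has at most $\sigma$ vertices and at most $\delta$ neighbors in $x$. It is a *2-SAT (Horn) backdoor* if every assignment to $x$ simplifies $\phi$ to a 2-CNF (Horn formula). As in the proofs of [15], modulators, backdoors and decompositions come with the input.

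An *elimination forest* of a graph is a rooted forest on its vertices in which every edge of the graph joins an ancestor to a descendant. Its height is the largest number of vertices on a root-to-leaf path. The least possible height is the *tree-depth*. A tree decomposition of width $c$ of an $n$-vertex graph gives a forest of height at most $(c+1)(1+\log n)$: put on top a bag whose removal leaves components of size at most $n/2$, and recurse.

**Definition 2.** A *model* is a set of instances $I$, each describing a function $f_I:\{0,1\}^m\to\{0,1\}$.

- A model is *$\varepsilon$-easy* if we can decide whether $f_I(x)=1$ for some $x$ in time $2^{(1-\varepsilon)m}|I|^{O(1)}$. It is *easy* if this holds for some $\varepsilon\in(0,1)$.
- A family of models is *easy* if one $\varepsilon$ works for all its members. The polynomial may depend on the member.
- We write $\mathsf A\le\mathsf B$ if a polynomial-time algorithm converts each $I\in\mathsf A$ into some $J\in\mathsf B$ with $f_J=f_I$.

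If $\mathsf A\le\mathsf B$ and $\mathsf B$ is $\varepsilon$-easy, then so is $\mathsf A$. We use the following models.

- $\mathsf{Circuit}$ and $\mathsf{Formula}$ consist of circuits and formulas with inputs $x$. $\mathsf{Shallow}$ consists of circuits padded to length at least $2^d$, where $d$ is the depth.
- A CNF describes $\exists y\,\phi(x,y)$. In $\mathsf{PW}_c$ and $\mathsf{TW}_c$, the graph $\phi-x$ has pathwidth, respectively treewidth, at most $c$. In $\mathsf{LogPW}_c$ and $\mathsf{LogTD}_c$, it has pathwidth, respectively tree-depth, at most $c\log|\phi|$. In $\mathsf{2Sat}$ and $\mathsf{Horn}$, the set $x$ is a backdoor of that type.
- Let $\mathrm{opt}_\phi(x)$ be the maximum over $y$ of the number of satisfied clauses. A pair $(\phi,\tau)$ describes the predicate $\mathrm{opt}_\phi(x)\ge\tau$. $\mathsf{MaxLogTD}_c$ consists of the pairs with $\phi\in\mathsf{LogTD}_c$.

We state optimization problems in decision form. Optimal solutions can be recovered by trying all targets and then fixing one variable or vertex at a time.

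## 3 The Classes of SAT and Max-SAT

In the two bottom classes, we remove the variables $y$ and keep the arity bounded.

### 3.1 Modulators to Constant Tree-depth

**Theorem 3.** *The following are equivalent.*

1. *(SETH is false) The family, over all $k$, of $k$-CNFs with every variable designated is easy.*
2. *(tdM-SETH is false) The family, over all $k,c$, of $k$-CNFs with $\phi-x$ of tree-depth at most $c$ is easy.*
3. *($(\sigma,\delta)$H-SETH is false) The family, over all $k,\sigma,\delta$, of $k$-CNFs with a $(\sigma,\delta)$-hub $x$ is easy.*

*Proof.* The implications $2\Rightarrow3\Rightarrow1$ pass to special cases.

For $1\Rightarrow2$, take an elimination forest of $\phi-x$. The $y$-variables of a clause lie in a single tree. So the clauses split into a set $\phi_0$ with no $y$-variable and a set $\phi_T$ for each tree $T$. We ignore trees with no clauses. Let $\phi_T^b$ be $\phi_T$ with the root of $T$ replaced by the constant $b$, without deleting any clause. The subtrees of the root form an elimination forest for it, and

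$$\exists y\,\phi=\bigwedge_{C\in\phi_0}C\ \land\ \bigwedge_T\bigl(\exists y\,\phi_T^0\lor\exists y\,\phi_T^1\bigr).\tag{1}$$

Apply (1) recursively and distribute each disjunction. Distributing at most doubles the arity and squares the number of clauses. By induction on $c$, a $k$-CNF with $q$ clauses becomes a CNF over $x$ with at most $q^{2^c}$ clauses of arity at most $2^ck$. Statement 1 applies to it. ∎

### 3.2 Hubs and Max-SAT

**Theorem 4.** *The following are equivalent.*

1. *(MaxSat-SETH is false) The family, over all $k$, of pairs $(\phi,\tau)$ where $\phi$ is a $k$-CNF with every variable designated is easy.*
2. *($(\sigma,\delta)$H-MaxSat-SETH is false) The same holds, over all $k,\sigma,\delta$, when $x$ is only a $(\sigma,\delta)$-hub.*

*Proof.* Only $1\Rightarrow2$ needs proof, and we count falsified clauses. Let $K$ be a component of $\phi-x$. For each assignment $a$ to its neighbors, compute the least possible number $w_a$ of falsified clauses that meet $K$. Replace the clauses that meet $K$ by $w_a$ copies, for each $a$, of the clause falsified exactly by $a$. If $K$ has no neighbors, this is a constant cost that we absorb in the target.

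Do this for every component. For each $x$, the least number of falsified clauses is unchanged. The new formula uses only $x$ and has arity at most $\max(k,\delta)$. ∎

## 4 Linear-Depth Circuits and Width Modulators

**Theorem 5.** *The following are equivalent.*

1. *(LD-C-SETH is false) For some $\varepsilon>0$, circuits with $m$ inputs and depth at most $\varepsilon m$ are $\varepsilon$-easy.*
2. *(pwM-SETH is false) The family $(\mathsf{PW}_c)$ is easy.*
3. *(twM-SETH is false) The family $(\mathsf{TW}_c)$ is easy.*
4. *(logtdM-SETH is false) The family $(\mathsf{LogTD}_c)$ is easy.*
5. *(W[SAT]-SETH is false) For some $\varepsilon>0$, given $k$ and a formula of size $s$ on $n$ variables, we can decide in time $n^{(1-\varepsilon)k}s^{O(1)}$ whether it has a satisfying assignment with exactly $k$ ones.*
6. *(MaxSAT version) The family $(\mathsf{MaxLogTD}_c)$ is easy.*

The idea is that, up to polynomial changes in length, all these models describe the same functions as $\mathsf{Shallow}$.

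*Proof.* Statement 1 holds exactly when $\mathsf{Shallow}$ is easy. Indeed, if a padded circuit has depth above $\varepsilon m$, then $2^m\le|I|^{1/\varepsilon}$ and brute force is polynomial. Conversely, an algorithm for $\mathsf{Shallow}$ with running time $2^{(1-\varepsilon)m}|I|^a$ gives statement 1 with $\varepsilon/(a+1)$ in place of $\varepsilon$.

For every $c\ge3$ and every $c'$ large enough in terms of $c$, we have

$$\mathsf{Shallow}\le\mathsf{PW}_c\le\mathsf{TW}_c\le\mathsf{LogTD}_{c'}\le\mathsf{MaxLogTD}_{c'}\le\mathsf{Shallow}.$$

The first step is Lemma 7, the last combines Lemmas 6 and 9, and the others are immediate from Section 2. So statements 1–4 and 6 are equivalent.

Unfolding a circuit into a tree gives $\mathsf{Shallow}\le\mathsf{Formula}$. Tseitin's encoding [19] gives $\mathsf{Formula}\le\mathsf{TW}_2$. It has a variable for each non-input gate, clauses that define its value from its children, and a unit clause for the output. Each bag holds a gate and its non-input children. Thus $\mathsf{Formula}$ joins the cycle, and Lemma 8 adds statement 5. ∎

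### 4.1 From Logarithmic Tree-depth to Shallow Circuits

**Lemma 6.** *Given $\phi$ and an elimination forest of $\phi-x$ of height $h$, we can build in time $2^{O(h)}|\phi|^{O(1)}$ a formula for $\mathrm{opt}_\phi(x)$ of depth at most $3h+2+\log|\phi|$. Its gates are binary $\max$ and $+$, and its leaves are literals, $0$ or $1$.*

*Proof.* The counting version of (1) is

$$\mathrm{opt}_\phi=\sum_{C\in\phi_0}C+\sum_T\max\bigl(\mathrm{opt}_{\phi_T^0},\mathrm{opt}_{\phi_T^1}\bigr),$$

where a clause is the maximum of its literals. Unrolling it gives an expression of unbounded fan-in, with height $H\le2h+2$ and $L\le2^h|\phi|$ leaves.

We show by induction that any such expression can be regrouped into a binary one whose depth $d$ satisfies $2^d\le2^HL$. Suppose the arguments of the top gate have been regrouped to depths $d_1\ge d_2\ge\cdots$. Take a complete binary tree of depth $d=\lceil\log\sum_i2^{d_i}\rceil$, and give argument $i$ the next $2^{d_i}$ leaves from the left. The sizes are non-increasing powers of two, so each block is the leaf set of a subtree. Put argument $i$ in place of that subtree, discard the unused branches, and apply the top operation at the nodes above. Then $2^d\le2\sum_i2^{d_i}\le2\cdot2^{H-1}L$. ∎

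By (1), reading $+$ as $\land$ and $\max$ as $\lor$ already gives $\mathsf{LogTD}_c\le\mathsf{Shallow}$. Lemma 9 is therefore needed only for statement 6.

### 4.2 From Shallow Circuits to Pathwidth Three

**Lemma 7.** $\mathsf{Shallow}\le\mathsf{PW}_3$.

*Proof.* By De Morgan's laws, we may assume the circuit uses only $\land$ and $\neg$. This at most triples its depth.

Take three registers $r_1,r_2,r_3$ over $\mathbb F_2$. An *instruction* is $r_i\gets r_i+ur_j$, where $i\ne j$ and $u$ is an input or a constant. For each gate $g$ and all $i\ne j$, we build a sequence $P_{ij}(g)$ of instructions whose only net effect is $r_i\gets r_i+gr_j$.

- For an input, use one instruction.
- For $\neg g$, follow $P_{ij}(g)$ by $r_i\gets r_i+r_j$.
- For $g\land h$, let $k$ be the third index and run $P_{ik}(g),P_{kj}(h),P_{ik}(g),P_{kj}(h)$. This restores $r_k$ and adds $gr_k+g(r_k+hr_j)=ghr_j$ to $r_i$.

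A gate of depth $d$ needs at most $4^d$ instructions. Starting from $(0,1,0)$, the sequence $P_{12}(\text{output})$ leaves the value of the circuit in $r_1$.

Introduce three variables for the initial contents. For each instruction, introduce a variable for the value it writes, with a constant number of clauses defining that value. Unit clauses fix the initial contents and require the final $r_1$ to be $1$. For each instruction, make a bag containing the three current values and the new one. These bags form a path decomposition of width three. ∎

### 4.3 Weighted Satisfiability

**Lemma 8.** *Let $\mathsf K$ be $\mathsf{Formula}$ or $\mathsf{Circuit}$, and write $s$ for size and $n$ for the number of inputs. The following are equivalent.*

- *(a) $\mathsf K$ is easy.*
- *(b) For some $\varepsilon>0$, satisfiability in $\mathsf K$ with exactly $k$ ones is decidable in time $n^{(1-\varepsilon)k}s^{O(1)}$.*
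- *(c) For some $\varepsilon,k_0>0$, an algorithm decides for all $k>k_0$ whether a monotone member of $\mathsf K$ is satisfiable with at most $k$ ones, in time $O(s^{(1-\varepsilon)k})$.*

*Proof.* (a)⇒(b). Assume $k\le n$. Take $k$ blocks $p_1,\dots,p_k$ of $\lceil\log n\rceil$ new inputs, and replace input $i$ by $\bigvee_j[p_j=i]$. Conjoin a formula of polynomial size saying that the $p_j$ are distinct valid indices. If $n^{\varepsilon/2}\ge2$, the running time is at most $(2n)^{(1-\varepsilon)k}s^{O(1)}\le n^{(1-\varepsilon/2)k}s^{O(1)}$. Otherwise $n$ is bounded and we use brute force.

(b)⇒(c). Discard unused inputs, so that $n\le s$. By monotonicity we may ask for exactly $\min(k,n)$ ones. Finally, $n^{(1-\varepsilon)k}s^a\le s^{(1-\varepsilon/2)k}$ once $k\ge2a/\varepsilon$.

(c)⇒(a). Fix an integer $k>\max(k_0,1)$. Push negations to the inputs, and split $x$ into $k$ blocks of size at most $\lceil m/k\rceil$. Create an input $z_{B,a}$ for each block $B$ and each assignment $a$ to $B$. Replace each literal over $B$ by the disjunction of those $z_{B,a}$ for which $a$ satisfies it. Then conjoin $\bigwedge_B\bigvee_az_{B,a}$.

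The result is monotone, has size $O(2^{m/k}s)$, and is built in time $2^{m/k}s^{O(1)}$. A solution with at most $k$ ones picks exactly one assignment per block, so such solutions correspond to the original satisfying assignments. The algorithm of (c) takes time $O(2^{(1-\varepsilon)m}s^k)$. ∎

### 4.4 MaxSAT and Signed Digits

In binary, addition passes information upward through the digits, while comparison passes it downward. We choose a notation in which carries stop after one position. All gates can then work from the top digit down, each running slightly behind its children.

**Lemma 9.** *Let $A$ be a binary $(\max,+)$ formula of depth $d\ge1$ whose leaves are literals, $0$ or $1$. Given $A$ and an integer $\tau$, we can build in polynomial time a Boolean circuit of depth $O(d)$ for the predicate $A(x)\ge\tau$.*

*Proof.* Since $0\le A\le2^d$, assume $0\le\tau\le2^d$. Write $a^+=\max(a,0)$. Using $\max(a,b)=b+(a-b)^+$, compute $(A-\tau)^+$ by a circuit of depth $D\le3d+2$ with gates $a\pm b$ and $a^+$.

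Represent integers as $\sum_ja_j3^j$ with digits $a_j\in\{-2,\dots,2\}$. Since $\sum_{i<j}2\cdot3^i<3^j$, a number has the sign of its leading nonzero digit. The gates work as follows.

- For $a\pm b$, write $a_j\pm b_j=3c_j+r_j$ with $c_j,r_j\in\{-1,0,1\}$. Output digit $j$ is $r_j+c_{j-1}$, where $c_{-1}=0$.
- For $a^+$, let $e_j$ be the sign of the leading nonzero digit of $a$ among positions $\ge j$, or $0$ if there is none. It is determined by $e_{j+1}$ and $a_j$. Output digit $j$ is $a_j$ if $e_j=1$, and $0$ otherwise.

Each gate adds at most one digit, so positions $0,\dots,d+D$ suffice. We accept if $e_0\ne-1$ at the last gate.

Use one constant-size Boolean cell $(g,j)$ for each gate $g$ and position $j$. It reads only the cell $(g,j+1)$ and the cells $(g',j)$ and $(g',j-1)$ for children $g'$ of $g$. Let $\ell(g)$ be the length of a longest path from a leaf to $g$. The integer $2\ell(g)-j$ strictly increases along every wire between cells, and it lies between $-(d+D)$ and $2D$. So every path meets $O(d)$ cells. ∎

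*Remark.* The corresponding argument in [15, Section 4.4] expands $\log d$ alternating layers into a maximum of $O(d)$ sums. We could not verify this count. Two layers can turn $q$ sums into $2q^2$, which leads to $2^{\Theta(\sqrt d)}$ sums. Lemma 9 shows that the theorem stated there holds regardless.

## 5 2-SAT Backdoors and Logarithmic Pathwidth

**Theorem 10.** *The following are equivalent.*

1. *(2SatB-SETH is false) $\mathsf{2Sat}$ is easy.*
2. *(logpwM-SETH is false) The family $(\mathsf{LogPW}_c)$ is easy.*

We follow the example of the introduction. An *annotated DAG* has two distinguished vertices $s\ne t$, and each arc is labeled by a literal over $x$ or by $1$. Parallel arcs are allowed. In the model $\mathsf{Reach}$, it describes the predicate that some $s$–$t$ path has all its labels true. In $\mathsf{NonReach}$, it describes the negation.

*Proof.* Given $\phi\in\mathsf{LogPW}_c$ and $x$, a nondeterministic logspace machine can verify $\exists y\,\phi$. It sweeps through the bags, stores values only for the current bag, and guesses each variable as it enters. It checks each clause at a bag containing all its $y$-variables.

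Given $\phi\in\mathsf{2Sat}$ and $x$, such a machine can verify $\neg\exists y\,\phi$. A 2-CNF is unsatisfiable exactly when it has an empty clause or some literal and its negation reach each other in the implication graph [3]. This graph has arcs $\neg a\to b$ and $\neg b\to a$ for each clause $a\lor b$, where possibly $a=b$. The machine guesses the two paths, simplifying clauses under $x$ as it reads them.

Lemmas 11 and 12 now give $\mathsf{LogPW}_c\le\mathsf{NonReach}\le\mathsf{2Sat}$ for every $c$. They also give $\mathsf{2Sat}\le\mathsf{Reach}\le\mathsf{LogPW}_{c_0}$. ∎

### 5.1 From Verifiers to Annotated DAGs

**Lemma 11.** *Fix $b\in\{0,1\}$. Suppose a nondeterministic logspace machine, given $I\in\mathsf A$ and $x$, accepts exactly when $f_I(x)=b$. Then $\mathsf A\le\mathsf{Reach}$ and $\mathsf A\le\mathsf{NonReach}$.*

*Proof.* We first obtain a machine for the other value of $b$ by inductive counting. Let $R_i$ be the set of configurations reachable in at most $i$ steps. Membership in $R_i$ is certified by guessing a run.

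A machine that knows $|R_i|$ can list $R_i$. It goes through all configurations in order, certifies those it guesses to be members, and rejects unless it has certified exactly $|R_i|$. One such listing decides whether a given configuration is in $R_{i+1}$. Doing this for every configuration yields $|R_{i+1}|$. Starting from $|R_0|=1$, we continue until the count is stable, list the final set, and accept if it contains no accepting configuration. Only a constant number of configurations and counters are stored.

Now take either machine, and give it a step counter so that no configuration repeats. For fixed $I$ there are polynomially many configurations, each consisting of a state, head positions and a work tape. This set does not depend on $x$. A transition depends on $x$ only when the input head scans some $x_i$. Label such a transition $x_i$ or $\neg x_i$, according to the value it requires, and label all others $1$.

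Let $s$ be the initial configuration, and join the accepting ones to a new vertex $t$ by arcs labeled $1$. For every $x$, this DAG has an $s$–$t$ path with true labels exactly when the machine accepts $(I,x)$. The two machines give the two translations. ∎

### 5.2 From Annotated DAGs to CNFs

**Lemma 12.** *$\mathsf{NonReach}\le\mathsf{2Sat}$, and $\mathsf{Reach}\le\mathsf{LogPW}_{c_0}$ for an absolute constant $c_0$.*

*Proof.* For the first claim, take the clauses $(y_s)$ and $(\neg y_t)$, and the clause $(\neg\ell\lor\neg y_u\lor y_v)$ for each arc $uv$ with label $\ell$. They ask for a set that contains $s$, omits $t$, and is closed under true arcs. Such a set exists exactly when $t$ is unreachable.

For the second claim, add a loop labeled $1$ at $t$. Name the $N$ vertices by strings of $\lceil\log N\rceil$ bits, and take blocks $Y_1,\dots,Y_N$ of that many variables. Unit clauses set $Y_1=s$ and $Y_N=t$. For each $i<N$ and all strings $u,v$, add

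$$(Y_i\ne u)\lor(Y_{i+1}\ne v)\lor\bigvee\{\ell:\ell\text{ labels an arc from }u\text{ to }v\}.$$

This is a single clause. The formula says that $Y_1,\dots,Y_N$ is an $s$–$t$ walk with true labels. The bags $Y_i\cup Y_{i+1}$ have size $O(\log N)$. ∎

## 6 General Circuits and Horn Backdoors

**Theorem 13.** *The following are equivalent.*

1. *(Circuit-SETH is false) $\mathsf{Circuit}$ is easy.*
2. *(HornB-SETH is false) $\mathsf{Horn}$ is easy.*
3. *(W[P]-SETH is false, monotone version) Statement (c) of Lemma 8 holds for circuits.*
4. *(W[P]-SETH is false, general version) Statement (b) of Lemma 8 holds for circuits.*

Here the verifier is compiled by the standard tableau construction [14]. For any polynomial-time algorithm, it builds in time $N^{O(1)}$ a circuit that simulates the algorithm on inputs of length $N$.

*Proof.* Lemma 8 gives $1\Leftrightarrow3\Leftrightarrow4$. Given $\phi\in\mathsf{Horn}$ and $x$, unit propagation decides $\exists y\,\phi$ in polynomial time. Hard-wiring $\phi$ into the circuit for this algorithm gives $\mathsf{Horn}\le\mathsf{Circuit}$.

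For $\mathsf{Circuit}\le\mathsf{Horn}$, push negations to the inputs. Take a variable $y_g$, read as "$g$ is false", for each gate or literal $g$. Add the following clauses:

- $\neg\ell\to y_\ell$ for each literal $\ell$;
- $y_a\to y_g$ and $y_b\to y_g$ for each gate $g=a\land b$;
- $y_a\land y_b\to y_g$ for each gate $g=a\lor b$.

Once $x$ is fixed, these clauses are Horn. They force $y_g$ for every false $g$, and setting exactly these variables to true satisfies them. Adding $(\neg y_{\text{output}})$ therefore gives a formula that describes the function of the circuit. ∎

## 7 Independent Set and Graph Modulators

Say that Independent Set is *easy near* a class $\mathcal C$ if, for some $\varepsilon>0$, it can be solved in time $2^{(1-\varepsilon)m}|G|^{O(1)}$ given a set $M$ of $m$ vertices with $G-M\in\mathcal C$. Weights are nonnegative integers written in unary.

**Theorem 14.**

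1. *Independent Set, weighted or unweighted, is easy near cographs if and only if the LD-C-SETH is false. The same holds for block graphs.*
2. *Weighted Independent Set is easy near interval graphs if and only if the logpwM-SETH is false.*

We identify $x\in\{0,1\}^m$ with a subset of $M$, which has size $|x|$ and neighborhood $N(x)$. We write $\alpha$ for the maximum weight of an independent set.

### 7.1 Upper Bounds

Let $(G,M,\tau)$ describe the predicate that some independent set of weight at least $\tau$ meets $M$ exactly in $x$. The "if" directions follow from Theorem 5, Lemma 12 and the next lemma.

**Lemma 15.** *For cographs and block graphs, this model translates to $\mathsf{MaxLogTD}_c$ for a constant $c$. For interval graphs, it translates to $\mathsf{Reach}$.*

*Proof.* A cograph has a binary cotree, computable in polynomial time [9]. Its leaves are the vertices, and two vertices are adjacent exactly when their lowest common ancestor is a join node. Take a variable for each node. Add clauses saying that each child implies its parent, and that the children of a join node are not both true. A set of true leaves extends to a solution exactly when it is independent. The primal graph has treewidth at most two.

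In a block graph every block is a clique, and hence a cograph. Take the union of the formulas for the blocks, sharing only the vertex variables. They are glued at single vertices along the block forest, so the treewidth is still at most two.

In both cases, add $(\neg u\lor\neg v)$ for each edge $uv$ that meets $M$. Let $q$ be the number of clauses so far and $W$ the total weight. Repeat each clause $W+1$ times, and add as many copies of $(v)$ as the weight of $v$. The target is $q(W+1)+\tau$.

For an interval graph, first compute an interval representation [8]. A nondeterministic logspace machine checks that $x$ is independent. It then guesses disjoint intervals outside $N(x)$ from left to right, and sums the weights. Apply Lemma 11. ∎

### 7.2 Lower Bounds

Selecting a vertex of $M$ can only make other vertices unavailable, so we first remove positive literals. Call a formula over $\land,\lor$, or an annotated DAG, *negative* if all its literals are negative.

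**Lemma 16.** *Given $I$ in $\mathsf{Formula}$ or $\mathsf{Reach}$ and $0\le w\le m$, we can build a negative instance of the same model in time $2^{O(\log^2m)}|I|^{O(1)}$. Its function $g_w$ equals $f_I$ when $|x|=w$ and is at most $f_I$ when $|x|>w$.*

*Proof.* Let $\theta_i$ say that at least $m-w$ of the literals $\neg x_j$ with $j\ne i$ are true. It equals $x_i$ when $|x|=w$, and it is false when $|x|>w$.

To express "at least $r$", split the literals into halves. Take the disjunction, over all $a$, of "at least $a$ on the left and at least $r-a$ on the right". Recursing gives a negative formula of size $m^{O(\log m)}$.

Push the negations of $I$ to its inputs, and replace each positive literal $x_i$ by $\theta_i$. In a DAG, implement $\land$ by series composition and $\lor$ by parallel composition, and drop arcs labeled $0$. The instance is monotone in its literals, so the claim follows. ∎

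**Lemma 17.** *Given a negative formula for $g$, we can build in polynomial time an unweighted cograph $H$, edges between $H$ and $M$, and an integer $T$, such that for all $x$*

$$\alpha(H-N(x))\le T,\quad\text{with equality exactly when }g(x)=1.$$

*The same holds with an unweighted block graph. Given a negative annotated DAG, it holds with a weighted interval graph.*

*Proof.* Constant formulas are trivial, so assume that constants have been simplified away in the first two cases.

*Cographs.* A leaf $\neg x_i$ becomes one vertex adjacent to $x_i$, with $T=1$. For $\land$, take the disjoint union and add the targets. For $\lor$, add isolated vertices to one side until the targets agree, then take the join. Targets never exceed the number of leaves, so the size is polynomial.

*Block graphs.* For each node $v$ of the formula, make a clique consisting of a vertex $o_v$ and one or two *witnesses*.

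- A leaf $\neg x_i$ has one witness, adjacent to $x_i$.
- A node $a\land b$ has one witness, adjacent to $o_a$ and $o_b$.
- A node $a\lor b$ has two witnesses, adjacent to $o_a$ and to $o_b$ respectively.

Delete $o_{\text{root}}$, and let $T$ be the number of cliques. The edges between cliques are bridges, so $H$ is a block graph. If an independent set of $H-N(x)$ meets every clique, then by induction it uses witnesses only at true nodes, so the root is true. Conversely, if the root is true, choose a suitable witness at each true node and $o_v$ at each false node.

*Interval graphs.* Number the vertices topologically so that $s=0$ and $t=T$, discarding those outside this range. (If $t$ precedes $s$, then $g=0$.) Each arc $uv$ becomes the open interval $(u,v)$ with weight $v-u$. It is adjacent to $x_i$ if the arc is labeled $\neg x_i$. Disjoint intervals have total weight at most $T$. Equality holds exactly when they run end to end from $0$ to $T$, that is, when their arcs form an $s$–$t$ path. ∎

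*Proof of Theorem 14, "only if".* By Sections 4 and 5, it suffices to show that $\mathsf{Formula}$ is easy in part 1 and that $\mathsf{Reach}$ is easy in part 2. By Lemma 16, $f_I$ is satisfiable exactly when $g_w(x)=1$ for some $w$ and some $x$ with $|x|\ge w$.

For each $w$, apply Lemma 17 to $g_w$. Let $G_w$ consist of an independent set $M$ of unit-weight vertices and $m+1$ disjoint copies of $H$, each attached to $M$. All three classes are closed under disjoint union, and

$$\alpha(G_w)=\max_x\bigl(|x|+(m+1)\,\alpha(H-N(x))\bigr).$$

An $x$ with $g_w(x)=0$ contributes less than $(m+1)T$. So $\alpha(G_w)\ge(m+1)T+w$ exactly when $g_w(x)=1$ for some $x$ with $|x|\ge w$. Solving all $m+1$ instances takes time $2^{(1-\varepsilon)m+O(\log^2m)}|I|^{O(1)}$, which is $2^{(1-\varepsilon/2)m}|I|^{O(1)}$. ∎

## A Implications between the Classes

*Proof of Theorem 1.* Theorems 3, 4, 5, 10 and 13 give the equivalences within the rows. We prove the implications between rows in contrapositive form, from the last row to the first.

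- Since 2-SAT is in P, the tableau construction of Section 6 gives $\mathsf{2Sat}\le\mathsf{Circuit}$. So if the fifth row is false, so is the fourth.
- Constant pathwidth is a special case of logarithmic pathwidth. So if the fourth row is false, so is the third.
- Max-$k$-SAT is the case of statement 6 of Theorem 5 with no $y$-variables. So if the third row is false, so is the second.
- An algorithm for Max-$k$-SAT decides $k$-SAT. So if the second row is false, so is the SETH [13]. ∎
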